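\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\def\Z{{\mathbb{Z}}}
\def\N{{\mathbb{N}}}
\def\E{{\mathbb{E}}}
\def\Prob{{\mathbb{P}}}
\def\cS{{\mathcal{S}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
For every degree $k\ge4$ we prove $\ell^p$-improving estimates with the conjectured boundary for averages along $k$-th powers of friable integers. They give the friable version of the Stein--Wainger conjecture for $\lambda\le\frac12-\frac1{2k-2}$ and for $\lambda>\frac{25}{26}$. For averages along all $k$-th powers they give the sharp lower bounds in the full range $0<q\le p\le1$.
\end{abstract}

\title{Sharp $\ell^p$-improving estimates for powers of friable integers}
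\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and notation}

In \cite{DDL} Dasu, Demeter and Langowski find the sharp range of $\ell^p$ improving for the discrete paraboloid. The corresponding result for the squares is in \cite{HLY,HKLMY}. The model problem in higher degree concerns the operator
$$
A_Nf(x)=\frac1N\sum_{t=1}^Nf(x+t^k),\qquad x\in\Z.
$$
The estimate $\|A_Nf\|_q\lesssim N^{-k(\frac1p-\frac1q)}\|f\|_p$ is conjectured to hold in the interior of the triangle
\begin{equation}\label{eq:triangle}
0\le k\Big(\frac1p-\frac1q\Big)\le\min\Big\{\frac1p,\frac1{q'}\Big\}.
\end{equation}
We call $\frac1p-\frac1q$ the height. The apex of the triangle has height $\frac1{2k-1}$. This is essentially the conjecture of Stein and Wainger \cite{SW1}, which says that for $0<\lambda<1$ the operator $f\mapsto\sum_{t\ge1}t^{-\lambda}f(\cdot+t^k)$ maps $\ell^p$ to $\ell^q$ exactly when
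\begin{equation}\label{eq:SW}
\frac1q\le\frac1p-\frac{1-\lambda}k,\qquad \frac1q<\lambda,\qquad \frac1p>1-\lambda .
\end{equation}
It is a theorem for $k=2$, see \cite{SW1,SW2,O,IW}. We assume throughout that $k\ge4$, in which case it is open.

Vinogradov's mean value theorem gives the estimate in a triangle with the same base and height $\frac1{k^2+k}$, see \cite{HKLMY}, and \cite{P} for an earlier use of mean values. This falls short in two ways. The height has the wrong order of magnitude, and the sides have the wrong slopes. Because of the second defect, \eqref{eq:SW} has to our knowledge not been verified for any $\lambda$ close to $1$.
\smallskip

In Waring's problem it has long been profitable to restrict the variables to friable (smooth) numbers \cite{V89,W}. We show that in the present problem this restriction removes both defects. Let $\cS(N,\eta)$ be the set of integers $1\le t\le N$ with no prime factor larger than $N^\eta$. For fixed $\eta>0$ it has positive density, that is, $|\cS(N,\eta)|\simeq N$. Put
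$$
A^\eta_Nf(x)=\frac1N\sum_{t\in\cS(N,\eta)}f(x+t^k).
$$
Our main result is the following.

\begin{thm}[$\ell^p$ improving for friable powers]\label{thm:main}
There is $\eta_k>0$ such that the following hold for $0<\eta\le\eta_k$.

\emph{(i)} Let $0\le\frac1p-\frac1q\le\frac1{26k}$. The bound
\begin{equation}\label{eq:main}
\|A^\eta_Nf\|_q\lesssim N^{-k(\frac1p-\frac1q)}\|f\|_p
\end{equation}
holds uniformly in $N$ if and only if $(p,q)$ satisfies \eqref{eq:triangle}.

\emph{(ii)} Let $1\le p<2-\frac2k$. Then $\|A^\eta_Nf\|_{p'}\lesssim N^{-1/p}\|f\|_p$.

In neither case can the power of $N$ be improved.
\end{thm}

Part (i) has no $N^\eps$ loss, even on the sides of the triangle. The expected range in (ii) is $p<2-\frac1k$. For $A_N$ the bound in (ii) was obtained in \cite{DHV} for $p\le\frac32$, up to $N^\eps$.

The mean value estimates of \cite{W} lead to a height of about $1/(k\log k)$ for $A_N^\eta$. Linear bounds in Waring's problem are the subject of the recent preprint \cite{Dav}, which we do not use. However, a mean value estimate combined with the Hausdorff--Young inequality reaches the sides of \eqref{eq:triangle} only if it is sharp at the exponent $2k$, that is, if it has the strength of Hypothesis $K^*$.

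\begin{cor}\label{cor:SW}
Let $0<\eta\le\eta_k$, and let $I^\eta_\lambda f(x)=\sum t^{-\lambda}f(x+t^k)$, where the sum runs over all $t\ge1$ with no prime factor larger than $t^\eta$. If
$$
0<\lambda\le\frac12-\frac1{2k-2}\qquad\text{or}\qquad\frac{25}{26}<\lambda<1,
$$
then $I^\eta_\lambda$ maps $\ell^p$ to $\ell^q$ if and only if \eqref{eq:SW} holds.
\end{cor}

Lower bounds pass from $A_N^\eta$ to $A_N$. Since we reach the sides of the triangle, we get a complete answer for the unrestricted operator at exponents below $1$.

\begin{thm}\label{thm:reverse}
Let $0<q\le p\le1$. For all $f\ge0$ we have the sharp bound
\begin{equation}\label{eq:reverse}
\|A_Nf\|_q\gtrsim\min\big\{N^{k(\frac1q-\frac1p)},\,N^{\frac1q-1}\big\}\|f\|_p .
\end{equation}
Moreover, every finite $F\subset\Z$ satisfies
\begin{equation}\label{eq:sumset}
|F+\{1,2^k,\dots,N^k\}|\gtrsim N|F|^{1-\frac1k}.
\end{equation}
\end{thm}

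Let $\mathcal A\subset\N$ have Schnirelmann density $\sigma$. Applying \eqref{eq:sumset} to $\mathcal A\cap[1,N^k]$ shows that $\mathcal A+\{0,1,2^k,\dots\}$ has density $\gtrsim\sigma^{1-1/k}$. The set $\{1\}\cup[1/\sigma,\infty)$ shows that this is optimal. Pl\"unnecke's inequality \cite{Pl} gives the exponent $1-1/h$ for a basis of order $h$, so the $k$-th powers expand sets as though they were a basis of order $k$. For the squares see \cite{R}.
\smallskip

We do not prove the Stein--Wainger conjecture itself. Our upper bounds say nothing about prime $t$, and the middle range of $\lambda$ is left open even for friable $t$. The constant $26$ has not been optimized. The same proof allows $2+2\log k$ in its place.
\medskip

Following Christ \cite{C}, we phrase restricted weak type estimates in terms of average degrees. For $N\ge2$ and a nonempty finite $\Omega\subset\Z\times\{1,\dots,N\}$ let
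$$
F=\{x:(x,t)\in\Omega\},\qquad E=\{x+t^k:(x,t)\in\Omega\},
$$
$$
\alpha=\frac{|\Omega|}{|F|}=N^{1-a},\qquad\beta=\frac{|\Omega|}{|E|}=N^{1-b}.
$$
Then $0\le a,b\le1$, and the map $(x,t)\mapsto(-x-t^k,t)$ interchanges $\alpha$ and $\beta$. Section \ref{sec:eps} contains the core of the paper, which is an estimate with an $\eps$-loss.

\begin{thm}\label{thm:eps}
For each $\eps>0$ there are $\eta>0$ and $N_0$ with the following property. If $N\ge N_0$, $\Omega\subset\Z\times\cS(N,\eta)$, $a\le b$ and $k^{-2}\le b\le1-\eps$, then
$$
\log_N|\Omega|\ge\max\Big\{k+1-(k-1)b-25ka,\ \ \frac{11}{10}+\frac k2(1-a-b)\Big\}-\eps .
$$
\end{thm}

This is stronger than what Theorem \ref{thm:main} requires. In Section \ref{sec:main} we use the surplus to absorb the loss, and we treat the extreme values of $b$ separately.
\medskip

The starting point of the proof is the observation behind the iterative method of Vaughan and Wooley \cite{V89,W}. If $v$ divides $t$, then $x\equiv x+t^k$ modulo $v^k$, so fixing $v$ and this residue reproduces the problem at scale $N/v$. We apply it to $\Omega$ rather than to a mean value, and show that the residue is nearly uniformly distributed. To do so we resample the divisor many times and test all the resulting moduli at once, which divides the loss by the number of samples. Adding up entropies over coprime moduli is a form of the large sieve, and is also used in \cite{T}. Lemma \ref{lem:mix} rests on the classical device of Postnikov and Gallagher for powerful moduli, see \cite{G}.

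\subsection*{Notation}

We write $\|\cdot\|_p$ for the (quasi-)norm of $\ell^p(\Z)$ and $e(x)=e^{2\pi ix}$. The constants implied by $\lesssim$, $\simeq$ and $O(\cdot)$ are independent of $N$, $\Omega$ and $f$. In Section \ref{sec:eps} they depend only on $k$. The symbol $o(1)$ refers to the limit $N\to\infty$ (or $M\to\infty$), with $k$ and the small parameters fixed.

All random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information. The random variable $\pi(T|X)$ is the value of $(x,t)\mapsto\Prob(T=t\,|\,X=x)$ at $(X,T)$. For a random variable $Z$ and weights $w\ge0$, Jensen's inequality gives
\begin{equation}\label{eq:gibbs}
H(Z)+\E\log w(Z)\le\log\sum_zw(z).
\end{equation}

We use the following standard consequences of the divisor bound, for $1\le n\le N^{O(1)}$.
\begin{itemize}
\item[(D1)] There are $N^{o(1)}$ integers in $[1,N]$ all of whose prime factors divide $n$.
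\item[(D2)] If $(c,n)=1$, the congruence $t^k\equiv c\pmod n$ has $N^{o(1)}$ solutions.
\item[(D3)] The equation $t^k-s^k=n$ has $N^{o(1)}$ solutions in positive integers.
\end{itemize}
We also use the form of Weyl's inequality that follows from \cite{BDG}, see \cite[Theorem 5]{B17}. If $s\ge3$, $2\le j\le s$, $(c,d)=1$ and $|\xi_j-c/d|\le d^{-2}$, then
\begin{equation}\label{eq:weyl}
\Big|\sum_{h=1}^Le(\xi_1h+\dots+\xi_sh^s)\Big|\le L^{1+o(1)}\Big(\frac1d+\frac1L+\frac d{L^j}\Big)^{\frac1{s(s-1)}}.
\end{equation}

\section{Entropy decomposition and the proof of Theorem \ref{thm:eps}}\label{sec:eps}

\subsection{Estimates modulo $k$-th powers}
We first show that $t^k$, with $t\le M$, mixes the residues modulo $r^k$ even when $r^k$ is much larger than $M$.

\begin{lem}\label{lem:mix}
Let $1<\varrho\le k/8$, $M,r\in\N$ and $R=r^k\le M^\varrho$. For $E',F'\subset\Z/R\Z$ put
$$
B(E',F')=\frac1M\big|\{(x,t):x\in F',\ 1\le t\le M,\ (t,r)=1,\ x+t^k\in E'\}\big|.
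$$
Then
$$
B(E',F')\lesssim M^{o(1)}\frac{|E'||F'|}R+M^{-\frac1{256\varrho^2}}(|E'||F'|)^{1/2}.
$$
\end{lem}

\begin{proof}
For $u\in\Z$ and $\xi\in\Z/R\Z$ let
$$
m_u(\xi)=\frac1M\sum_{\substack{u<t\le u+M\\(t,r)=1}}e(\xi t^k/R).
$$
We claim that
\begin{equation}\label{eq:mu}
|m_u(\xi)-m_0(\xi)|\lesssim M^{-\frac1{256\varrho^2}}.
\end{equation}
Write $\xi/R=c/d$ in lowest terms, and note that $r\le M^{1/8}$. If $d\le M^{3/4}$, then the summand and the coprimality condition have period $dr\le M^{7/8}$, and \eqref{eq:mu} follows.

If $d>M^{3/4}$, we bound each $m_u(\xi)$ separately. Let $i$ be the largest integer with $r^i\le M^{1/4}$. Then $i\ge\lfloor k/(4\varrho)\rfloor\ge k/(8\varrho)$. Split the sum into progressions $t=t_0+r^ih$ with $(t_0,r)=1$, each of length $L\simeq M/r^i\ge M^{3/4}$. For $j\le k$ the coefficient of $h^j$ in the phase is $\binom kjct_0^{k-j}r^{ij}/d$. Its denominator is comparable to
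$$
d_j=d/(d,r^{ij}).
$$
We have $d_j=1$ when $ij\ge k$, so modulo $1$ the phase has degree at most $s=\lfloor8\varrho\rfloor$. Also $d_0>M^{3/4}$ and $d_{j+1}\ge M^{-1/4}d_j$. Hence the largest $j$ with $d_j>M^{1/4}$ satisfies $2\le j\le s$ and $d_j\le M^{1/2}$. By \eqref{eq:weyl} each progression contributes at most $LM^{-\frac1{4s(s-1)}+o(1)}$. This proves \eqref{eq:mu}.

The average of $m_u$ over $u$ modulo $R$ is the Fourier transform of the kernel
$$
y\mapsto R^{-1}|\{t\bmod R:(t,r)=1,\ t^k\equiv y\}|,
$$
which is at most $M^{o(1)}/R$ by (D2). This kernel accounts for the first term in the lemma. The second comes from \eqref{eq:mu} and Plancherel's theorem.
\end{proof}

The next lemma says that the entropy missing from $X+T^k$ modulo $r^k$ is no more than the entropy missing from $T$. The loss does not grow with the modulus.

\begin{lem}\label{lem:ent}
Let $X,T$ be integer valued random variables with $1\le T\le M$ and $(T,r)=1$, and let $Y=X+T^k$. Assume that $R=r^k\le M^\varrho$, where $\varrho=1$ or $1<\varrho\le k/8$. Put $\kappa=0$ in the first case, and
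$$
\kappa=\Prob\big(\max\{\pi(T|X),\pi(T|Y)\}>M^{\sigma-1}\big),\qquad\sigma=\frac1{300\varrho^2},
$$
in the second. Then
$$
H(Y\bmod R)\ge(1-\kappa)\log R-\big(\log M-H(T|X)\big)-o(\log M).
$$
\end{lem}

\begin{proof}
Let $\varrho=1$. By (D2), the values of $X$ and $Y\bmod R$ leave at most $M^{1+o(1)}/R$ possibilities for $T$. Thus $H(T|X)\le H(Y\bmod R)+\log(M/R)+o(\log M)$, as claimed.

Let now $\varrho>1$, and let $\nu_X,\nu_Y$ be the laws of $X,Y$ modulo $R$. Fix $\delta>0$, and consider powers of two $K,u,v$ with
$$
1\le K\le2M^\sigma,\qquad \frac1{2MR}\le u\le1,\qquad \frac{M^\delta K}R\le v\le1 .
$$
The sets $F'=\{u\le\nu_X<2u\}$ and $E'=\{v\le\nu_Y<2v\}$ have at most $1/u$ and $1/v$ elements. Let $\mathcal G$ be the event that
$$
X\bmod R\in F',\quad Y\bmod R\in E',\quad\pi(T|X)\le K/M,\quad\pi(T|Y)\le M^{\sigma-1}.
$$
Conditioning first on $X$ and then on $Y$ we get
$$
\Prob(\mathcal G)\le2\min\{uK,vM^\sigma\}B(E',F').
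$$
We apply Lemma \ref{lem:mix}, bounding the minimum by $uK$ in the first term and by the geometric mean in the second. This gives
$$
\Prob(\mathcal G)\lesssim M^{o(1)}\frac K{Rv}+M^{\sigma-\frac1{256\varrho^2}},
$$
which is at most a fixed negative power of $M$. There are $O(\log^3M)$ triples $(K,u,v)$, and $\nu_X(X)\ge1/(MR)$ with probability at least $1-1/M$. Therefore, outside an event of probability $\kappa+o(1)$,
$$
R\nu_Y(Y)\le4M^\delta\max\{1,M\pi(T|X)\}.
$$
On the exceptional event we use $\nu_Y\le1$. Now take logarithms and expectations. Since $x\log\frac1x$ is bounded on $(0,1]$, we have
$$
\E\log\max\{1,M\pi(T|X)\}\le\E\log(M\pi(T|X))+O(1)=\log M-H(T|X)+O(1).
$$
As $\E\log(R\nu_Y(Y))=\log R-H(Y\bmod R)$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{The factorization}
For the rest of this section $\Omega$ is as in Theorem \ref{thm:eps}. We fix $\gamma>0$, small in terms of $k$ and $\eps$, and take $\eta=\gamma^3$. Put $\mu_j=1-j\gamma$, and let $J_0$ be the largest $j$ with $\mu_j\ge\max\{a,\sqrt\gamma\}$. Then $1\le J_0\le1/\gamma$.

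We define sets $\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_{J_0}$ and functions $V_j:\Omega_j\to\N$ such that $Q_j=V_1\cdots V_j$ divides $t$ at each point $(x,t)\in\Omega_j$. We write $T_j=t/Q_j$, with $Q_0=1$.

Assume that $j<J_0$ and that $\Omega_j,V_1,\dots,V_j$ have been defined. Partition $\Omega_j$ into \emph{$j$-classes} according to the value of $(x+t^k,V_1,\dots,V_j)$. Call a prime $\varpi$ \emph{common} for a $j$-class $\mathcal K$ if
$$
\sum_{\omega\in\mathcal K}\operatorname{ord}_\varpi T_j(\omega)>\gamma^4|\mathcal K|.
$$
For $\omega\in\mathcal K$ let $U_j(\omega)$ be the largest divisor of $T_j(\omega)$ that is free of common primes. Put $\Omega_{j+1}=\{U_j>N^\gamma\}$. By friability, at each point of $\Omega_{j+1}$ we may choose a divisor $V_{j+1}$ of $U_j$ with
\begin{equation}\label{eq:V}
N^{\gamma-\gamma^3}<V_{j+1}\le N^\gamma .
\end{equation}
This completes the construction. Note that $T_j\le N^{\mu_j+\gamma^2}$ on $\Omega_j$.

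Put $\Omega_{J_0+1}=\emptyset$, and choose $J\le J_0$ such that $\Omega'=\Omega_J\setminus\Omega_{J+1}$ satisfies $|\Omega'|\gtrsim\gamma|\Omega|$. Let $(X,T)$ be uniformly distributed on $\Omega'$, let $Y=X+T^k$, and for $j\le J$ let
$$
C_j=(V_1,\dots,V_j,\ X\bmod Q_j^k).
$$
Since $X\equiv Y\pmod{Q_j^k}$, once $X$ or $Y$ is known, $C_j$ carries the same information as $(V_1,\dots,V_j)$. From here to the end of the section entropies are taken in base $N$.

\begin{lem}\label{lem:fact}
The following hold.

\emph{(a)} For $j\le J$ we have $H(T|X,C_j)\ge\mu_j-a-o(1)$ and $H(T|Y,C_j)\ge\mu_j-b-o(1)$.

\emph{(b)} If $J<J_0$, then $H(T|Y,C_J)\le\gamma+o(1)$.

\emph{(c)} Let $j<J$, and let $\omega,\omega'$ be copies of $(X,T)$ that are conditionally independent given $(Y,C_j)$. Let $G(\omega,\omega')$ be the largest divisor of $V_{j+1}(\omega)$ composed of primes that divide $T_j(\omega')$. Then $\E\log_NG\lesssim\gamma^3$.
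\end{lem}

\begin{proof}
We have $H(T|X)\ge\log_N(|\Omega'|/|F|)\ge1-a-o(1)$, and $(V_1,\dots,V_j)$ takes at most $N^{j\gamma}$ values. This gives the first inequality in (a), and the second is proved in the same way.

The product of the common primes of a class is at most $N^{1/\gamma^4}$. By (D1), $T_J/U_J$ takes $N^{o(1)}$ values on each $J$-class. If $J<J_0$, then $U_J\le N^\gamma$ on $\Omega'$, and (b) follows.

Finally, let $\mathcal K$ be a $j$-class and let $\omega'\in\mathcal K$. No prime factor of $V_{j+1}$ is common, so
$$
\sum_{\omega\in\mathcal K\cap\Omega'}\log_NG(\omega,\omega')\le\gamma^4|\mathcal K|\sum_{\varpi\mid T_j(\omega')}\log_N\varpi\le\gamma^4|\mathcal K| .
$$
Averaging over $\omega'\in\mathcal K\cap\Omega'$ and summing over $\mathcal K$ gives $\E\log_NG\le\gamma^4|\Omega|/|\Omega'|\lesssim\gamma^3$.
\end{proof}

\subsection{Entropy estimates}
For $0<m\le1$ define the nondecreasing function
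$$
\varrho(m)=\max\Big\{1,\ \min\Big\{\Big(\frac m{700b}\Big)^{1/2},\Big(\frac k{1400}\Big)^{1/3}\Big\}\Big\}.
$$
The following is the key estimate.

\begin{lem}\label{lem:step}
For $0\le j<J$ and large $N$ we have
$$
H(C_{j+1}|C_j)\ge k\gamma+H(V_{j+1}|Y,C_j)-\frac{k\gamma a}{\mu_j\varrho(\mu_j)}-O(\gamma^{3/2}).
$$
\end{lem}

\begin{proof}
Write $V=V_{j+1}$, $\varrho=\varrho(\mu_j)$ and
$$
n=\Big\lfloor\frac{\varrho\mu_j}{k\gamma}\Big\rfloor,\qquad M=\lfloor N^{\mu_j+\gamma^2}\rfloor,\qquad X_j=\lfloor X/Q_j^k\rfloor,\qquad Y_j=\lfloor Y/Q_j^k\rfloor .
$$
Then $\gamma^{-1/2}\lesssim n\le\gamma^{-1}$, $T_j\le M$ and $Y_j=X_j+T_j^k$. Given $C_j$, the variable $C_{j+1}$ is equivalent to $(V,Y_j\bmod V^k)$.

Let $\omega_1,\dots,\omega_n$ be copies of $(X,T)$ such that $(X,T),\omega_1,\dots,\omega_n$ are conditionally independent given $(Y,C_j)$. Put $W_i=V(\omega_i)$. Let $G_i$ be the largest divisor of $W_i$ composed of primes that divide $T_jW_1\cdots W_{i-1}$. The numbers $W_i/G_i$ are pairwise coprime, and their product $r$ is coprime to $T_j$. Moreover $r^k\le N^{kn\gamma}\le M^\varrho$.

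Lemma \ref{lem:fact}(c) gives $\E\log_NG_i\lesssim n\gamma^3\le\gamma^2$. By \eqref{eq:gibbs} with $w(g)=1/g$ we also have $H(G_i)\le\E\log_NG_i+o(1)$. Together with \eqref{eq:V}, this shows that
\begin{equation}\label{eq:r}
\E\log_Nr\ge n\gamma-O(n\gamma^2),\qquad H(G_1,\dots,G_n)\lesssim n\gamma^2 .
\end{equation}

Let $W=(W_1,\dots,W_n)$ and $Z=(C_j,W,G_1,\dots,G_n)$. The variable $Z$ determines $r$. We apply Lemma \ref{lem:ent} to $(X_j,T_j)$ conditionally on $Z$.

If $\varrho>1$, we must check that $\kappa$ is small on average. In this case $\varrho\le k/8$, and both $b$ and $2n\gamma$ are at most $\mu_j/(700\varrho^2)$. We have
$$
\pi(T|X,Z)\le\frac{\pi(T|X)}{\pi(Z|X)},\qquad\E\,\pi(T|X)\le\frac{|F|}{|\Omega'|}\le N^{b-1+o(1)},\qquad\E\frac1{\pi(Z|X)}\le N^{j\gamma+2n\gamma}.
$$
The last bound counts the possible values of $Z$ for a given $X$. By Markov's inequality, with probability $1-o(1)$,
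$$
\pi(T|X,Z)\le N^{-\mu_j+b+2n\gamma+3\gamma^2}\le M^{-1+\frac1{300\varrho^2}},
$$
because $\mu_j\ge\sqrt\gamma$ and $\gamma$ is small. The same holds with $Y$ in place of $X$. So the average of $\kappa$ is $o(1)$.

For either value of $\varrho$ we thus obtain
\begin{equation}\label{eq:low}
H(Y_j\bmod r^k\,|\,Z)\ge k\,\E\log_Nr-\mu_j-\gamma^2+H(T|X,Z)-o(1).
\end{equation}
Given $Z$, the residues of $Y_j$ modulo $W_1^k,\dots,W_n^k$ determine its residue modulo $r^k$. Also, $(Y,C_j,W_i)$ has the same law as $(Y,C_j,V)$. Hence
\begin{equation}\label{eq:up}
H(Y_j\bmod r^k\,|\,Z)\le nH(Y_j\bmod V^k\,|\,V,C_j)=nH(C_{j+1}|C_j)-nH(V|C_j).
\end{equation}
Next, conditional independence gives
$$
I(T;W|X,C_j)=H(W|X,C_j)-H(W|X,T,C_j)\le nH(V|C_j)-nH(V|Y,C_j).
$$
With Lemma \ref{lem:fact}(a) and \eqref{eq:r} this yields
\begin{equation}\label{eq:leak}
H(T|X,Z)\ge\mu_j-a-nH(V|C_j)+nH(V|Y,C_j)-O(n\gamma^2).
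\end{equation}
When we combine \eqref{eq:r}--\eqref{eq:leak} the terms $nH(V|C_j)$ cancel, and we are left with
$$
H(C_{j+1}|C_j)\ge k\gamma+H(V|Y,C_j)-\frac an-O(\gamma^2).
$$
Finally, $a\le\mu_j$ implies that $\frac an\le\frac{k\gamma a}{\varrho\mu_j}+O(\gamma^2/\mu_j)$, and $\mu_j\ge\sqrt\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
We have $J\ge1$, since otherwise parts (a) and (b) of Lemma \ref{lem:fact} would give $1-b\le\gamma+o(1)$. Put
$$
\mu=\mu_{J-1}\ge a,\qquad C=C_{J-1},\qquad \Lambda(\mu)=\int_\mu^1\frac{dm}{m\varrho(m)}.
$$
We sum Lemma \ref{lem:step} over $0\le j<J-1$. The terms $H(V_{j+1}|Y,C_j)$ add up to $H(T|Y)-H(T|Y,C)$. Since $m\varrho(m)$ is increasing, the terms $\gamma/(\mu_j\varrho(\mu_j))$ add up to at most $\Lambda(\mu)$. As $\log_N|\Omega|\ge H(X,T)=H(C)+H(X,T|C)$, we get
\begin{equation}\label{eq:sum}
\log_N|\Omega|\ge k(1-\mu)+1-b-ka\Lambda(\mu)+\big[H(X,T|C)-H(T|Y,C)\big]-O(\sqrt\gamma).
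\end{equation}
We claim that $\mu\le b+O(\sqrt\gamma)$ and that the bracket is at least $2(\mu-a)-O(\sqrt\gamma)$. If $J=J_0$ this is clear, because $\mu\le a+O(\sqrt\gamma)$ and the bracket is nonnegative.

Let $J<J_0$. By Lemma \ref{lem:fact}(b) and \eqref{eq:V} we have $H(T|Y,C)\le2\gamma+o(1)$. Part (a) of that lemma then gives $\mu\le b+O(\gamma)$. Let $(X',T')$ be a copy of $(X,T)$ that is conditionally independent of it given $(Y,C)$. If $T'=T$, then the divisor $G$ in Lemma \ref{lem:fact}(c), for $j=J-1$, equals $V_J\ge N^{\gamma/2}$. Hence $\Prob(T'=T)\lesssim\gamma^2$. If $T'\ne T$, then by (D3) the difference $X-X'=T'^k-T^k$ leaves $N^{o(1)}$ possibilities for $T$. Therefore $H(T|X,X')\lesssim\gamma^2$, and
$$
H(T|X,C)\le H(X'|C)+H(T|X,X')\le H(X|C)+O(\gamma^2).
$$
It follows that $H(X,T|C)\ge2H(T|X,C)-O(\gamma^2)\ge2(\mu-a)-O(\gamma^2)$, which proves the claim.

Since $\Lambda$ is decreasing, we may now replace $\mu$ with $\min\{\mu,b\}$. Thus for some $\mu>0$ with $a\le\mu\le b$ we have
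\begin{equation}\label{eq:Psi}
\log_N|\Omega|\ge k+1-\Psi-O(\sqrt\gamma),\qquad\Psi=2a+b+(k-2)\mu+ka\Lambda(\mu).
\end{equation}
It remains to estimate $\Psi$ in two ways. Here $\log$ is the natural logarithm.

First, as $b\ge k^{-2}$,
$$
\Lambda(b)\le\int_b^\infty\min\Big\{1,\Big(\frac{700b}m\Big)^{1/2}\Big\}\frac{dm}m+2\log k\cdot\min\Big\{1,\Big(\frac{1400}k\Big)^{1/3}\Big\}.
$$
The right-hand side is at most $\log700+2+2\log1400<24$. For $k\ge4$ and $x\ge1$ we have $k\log x\le(k-2)(x-1)+2$, as one sees at the critical point $x=\frac k{k-2}$. Taking $x=b/\mu$ and using $a\le\mu$ gives $ka\log(b/\mu)\le(k-2)(b-\mu)+2a$. Since $\Lambda(\mu)\le\log(b/\mu)+\Lambda(b)$, we conclude that
$$
\Psi\le(k-1)b+(24k+4)a\le(k-1)b+25ka .
$$

Second, using only $\varrho\ge1$ and $b\ge\mu$,
$$
\Psi-\frac k2(a+b)\le\Big(2-\frac k2\Big)a+\Big(\frac k2-1\Big)\mu+ka\log\frac1\mu .
$$
The right-hand side is linear in $a\in[0,\mu]$. At $a=0$ it is at most $\frac k2-1$. At $a=\mu$ it equals $\mu+k\mu\log\frac1\mu\le ke^{1/k-1}\le\frac k2-\frac1{10}$. Hence $\Psi\le\frac k2(1+a+b)-\frac1{10}$.

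Inserting these two bounds in \eqref{eq:Psi} and taking $\gamma$ small proves the theorem.
\end{proof}

\section{$\eps$-removal and the proof of Theorem \ref{thm:main}}\label{sec:main}

The two lemmas below cover the values of $b$ excluded from Theorem \ref{thm:eps}. They do not use friability.

\begin{lem}\label{lem:major}
If $a,b\le k^{-2}$, then $|\Omega|\gtrsim N(\alpha\beta/N)^k$.
\end{lem}

\begin{proof}
We may assume that $N$ is large. Let $m(\xi)=\frac1N\sum_{t\le N}e(\xi t^k)$, and let $\mathfrak M$ be the set of $\xi\in[0,1)$ with $|m(\xi)|\ge\frac12N^{-1/k^2}$. Given $\xi\in\mathfrak M$, choose a reduced fraction $c/d$ with $d\le2kN^{k-1}$ and $|d\xi-c|\le(2k)^{-1}N^{1-k}$. By \eqref{eq:weyl} we must have $d\le N$. The standard major arc estimates \cite[Theorem 4.1 and Lemmas 4.3--4.5]{V} then give
$$
|m(\xi)|\lesssim w(d)(1+N^k|\xi-c/d|)^{-1/k}+N^{-1/2+o(1)}.
$$
Here $w$ is multiplicative, and for primes $\varpi$ and $u\ge0$ we have $w(\varpi^{uk+1})=k\varpi^{-u-1/2}$ and $w(\varpi^{uk+v})=\varpi^{-u-1}$ for $2\le v\le k$. On $\mathfrak M$ the last term can be absorbed in the left-hand side. With $s=2k-1$ we get
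$$
\int_{\mathfrak M}|m|^s\lesssim N^{-k}\sum_{d\ge1}d\,w(d)^s=N^{-k}\prod_\varpi\big(1+O(\varpi^{1-s/2}+\varpi^{k-s})\big)\lesssim N^{-k}.
$$
Now
$$
N^{-1/k^2}(|E||F|)^{1/2}\le\frac{|\Omega|}N\le\langle A_N\one_E,\one_F\rangle\le\int_0^1|m|\,|\widehat{\one_E}|\,|\widehat{\one_F}| .
$$
By Plancherel's theorem the complement of $\mathfrak M$ contributes at most $|\Omega|/(2N)$ to the integral. On $\mathfrak M$ we use the inequalities of H\"older and Hausdorff--Young, and obtain $|\Omega|/N\lesssim N^{-k/s}(|E||F|)^{k/s}$. This is the claimed bound, since $|E||F|=|\Omega|^2/(\alpha\beta)$.
\end{proof}

\begin{lem}\label{lem:corner}
If $\beta\ge2$, then $|\Omega|\ge N^{-o(1)}\alpha^2$.
\end{lem}

\begin{proof}
Count the ordered pairs of distinct points of $\Omega$ with the same value of $x+t^k$. By convexity there are at least $|E|\beta(\beta-1)\ge|\Omega|$ of them. By (D3) there are at most $N^{o(1)}|F|^2$. Now substitute $|F|=|\Omega|/\alpha$.
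\end{proof}

From now on $\eps=1/(4k^2)$, and $\eta_k$ is the corresponding value of $\eta$ in Theorem \ref{thm:eps}.

\begin{prop}\label{prop:rwt}
Every nonempty finite $\Omega\subset\Z\times\cS(N,\eta_k)$ satisfies
\begin{align}
|\Omega|&\gtrsim N\beta^k(\alpha/N)^{25k},\label{eq:side}\\
|\Omega|&\gtrsim N(\alpha\beta/N)^{k/2}.\label{eq:sub}
\end{align}
\end{prop}

\begin{proof}
We may assume that $N$ is large. We may also assume that $a\le b$, since for $a>b$ the inequality \eqref{eq:side} is weaker than the one with $\alpha$ and $\beta$ interchanged.

If $b\le k^{-2}$, both bounds follow from Lemma \ref{lem:major}. If $k^{-2}<b\le1-\eps$, they follow from Theorem \ref{thm:eps}, because $\eps\le b$ and $\eps\le\frac1{10}$.

Let finally $b>1-\eps$, so that $\beta<N^\eps$. Both right-hand sides are at most $\beta^k\alpha^2/N$. If $\beta<2$, this is $\lesssim\alpha\le|\Omega|$. If $\beta\ge2$, it is at most $N^{-1/2}\alpha^2$, and Lemma \ref{lem:corner} applies.
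\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Given finite sets $E_0,F_0\subset\Z$, let $\Omega$ be the set of $(x,t)\in F_0\times\cS(N,\eta)$ with $x+t^k\in E_0$. Then $|\Omega|=N\langle A_N^\eta\one_{E_0},\one_{F_0}\rangle$. If $\Omega$ is nonempty, then $\alpha\ge|\Omega|/|F_0|$ and $\beta\ge|\Omega|/|E_0|$. So with $\delta_0=\frac1{26k-1}$ the inequality \eqref{eq:side} gives
$$
\langle A_N^\eta\one_{E_0},\one_{F_0}\rangle\lesssim N^{-k\delta_0}|E_0|^{k\delta_0}|F_0|^{25k\delta_0}.
$$
This is the restricted weak type form of \eqref{eq:main} at $(\frac1p,\frac1q)=(k\delta_0,(k-1)\delta_0)$, the point of height $\delta_0$ on one side of the triangle. Marcinkiewicz interpolation with the trivial $\ell^\infty\to\ell^\infty$ bound gives \eqref{eq:main} at all lower points of that side. The adjoint of $A_N^\eta$ is its conjugate by a reflection, so duality gives the other side. The Riesz--Thorin theorem fills in the points between the two sides. As $\delta_0>\frac1{26k}$, this proves the sufficiency in (i).

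In the same way, \eqref{eq:sub} is the restricted weak type form of (ii) at $p=2-\frac2k$. Interpolating with $\|A_N^\eta f\|_\infty\le N^{-1}\|f\|_1$ proves (ii).

For the sharpness statements, recall that $|\cS(N,\eta)|\simeq N$. Testing on $f=\one_{\{0\}}$ shows that the $\ell^p\to\ell^q$ norm of $A_N^\eta$ is $\gtrsim N^{-1/q'}$, and by duality it is $\gtrsim N^{-1/p}$. Hence \eqref{eq:triangle} is necessary for \eqref{eq:main}, and (ii) is sharp. If $f=\one_{[1,2N^k]}$, then $A_N^\eta f\gtrsim1$ on $[1,N^k]$, so the power of $N$ in \eqref{eq:main} is sharp as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:SW}]
The integers $t$ in the definition of $I_\lambda^\eta$ have positive density. Hence the same three tests show that \eqref{eq:SW} is necessary. For the sufficiency we use the pointwise bound
$$
I_\lambda^\eta f\lesssim\sum_{j\ge0}2^{j(1-\lambda)}A_{2^j}^\eta f,\qquad f\ge0 .
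$$

Let $\lambda\le\frac12-\frac1{2k-2}$. For $0<\lambda'<\lambda$, Theorem \ref{thm:main}(ii) applies with $\frac1p=1-\lambda'$ and makes the series converge. So $I_\lambda^\eta$ maps $\ell^{1/(1-\lambda')}$ to $\ell^{1/\lambda'}$. Taking $\lambda'$ close to $\lambda$ and using the nesting of the $\ell^p$ spaces covers \eqref{eq:SW}.

Let $\lambda>\frac{25}{26}$. By nesting it suffices to treat the open segment on which the first condition in \eqref{eq:SW} is an equality. This segment lies in the interior of the range of \eqref{eq:main}. We use Bourgain's summation argument \cite{B85}. Applying \eqref{eq:main} with $\frac1p\pm\tau$ in place of $\frac1p$, for a small $\tau>0$, we get
$$
\langle I_\lambda^\eta\one_{E_0},\one_{F_0}\rangle\lesssim|E_0|^{\frac1p}|F_0|^{\frac1{q'}}\sum_{j\ge0}\min\Big\{\frac{|E_0|}{2^{jk}},\frac{2^{jk}}{|E_0|}\Big\}^\tau\lesssim|E_0|^{\frac1p}|F_0|^{\frac1{q'}}.
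$$
Marcinkiewicz interpolation along the segment gives the strong type.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reverse}]
Let $X$ be an integer valued random variable, let $T$ be independent of $X$ and uniform on $\cS(N,\eta_k)$, and let $Y=X-T^k$. Note that $H(T)=\log N-O(1)$. We first show that
\begin{equation}\label{eq:growth}
H(Y)\ge\Big(1-\frac1k\Big)H(X)+\log N-O(1).
\end{equation}
Let $\delta=\frac1{26k}$. Apply \eqref{eq:main} at the point $\frac1{p_0}=1-(k-1)\delta$, $\frac1{q_0'}=k\delta$, which lies on a side of the triangle, to the functions
$$
u(x)=\Prob(X=x)^{1/p_0},\qquad v(y)=\Prob(Y=y)^{1/q_0'}.
$$
Together with \eqref{eq:gibbs} for the pair $(Y,T)$, this gives
$$
H(X)+H(T)-\frac{H(X)}{p_0}-\frac{H(Y)}{q_0'}\le\log\big(N\langle A_N^{\eta_k}u,v\rangle\big)\le(1-k\delta)\log N+O(1).
$$
Dividing by $k\delta$ we obtain \eqref{eq:growth}. Taking $X$ uniform on $-F$ proves \eqref{eq:sumset}.

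For \eqref{eq:reverse} we may assume that $f$ is finitely supported and $\|f\|_p=1$. Let $X$ have law $f^p$, so that $\E\log f(X)=-H(X)/p$. Applying \eqref{eq:gibbs} first to $Y$, and then to $T$ given $Y$, we get
\begin{align*}
\log\|A_Nf\|_q&\ge\frac1qH(Y)+\E\log A_Nf(Y)\\
&\ge\frac1qH(Y)+H(T|Y)+\E\log f(X)-\log N\\
&=\Big(\frac1q-1\Big)H(Y)-\Big(\frac1p-1\Big)H(X)-O(1).
\end{align*}
In the last step we used $H(T|Y)=H(X)+H(T)-H(Y)$.

If $H(X)\ge k\log N$, we use $H(Y)\ge H(X)$ and get the lower bound $k(\frac1q-\frac1p)\log N-O(1)$. Otherwise we use \eqref{eq:growth}. The resulting bound is linear in $H(X)\in[0,k\log N]$, and up to $O(1)$ its values at the endpoints are $(\frac1q-1)\log N$ and $k(\frac1q-\frac1p)\log N$. This proves \eqref{eq:reverse}. The functions $\one_{\{0\}}$ and $\one_{[1,N^k]}$ show that it is sharp.
\end{proof}

\end{document}
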